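# Squeezing shadows and rounding actions in the Tamarkin category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asano, Ike and Li proved that the shadow of an exact Lagrangian cobordism in a cotangent bundle bounds the interleaving distance between the sheaves at its ends, and that a small shadow forces Lagrangian intersections. We give short proofs of both theorems. The first uses an explicit vertical squeezing of the plane. The second uses the pigeonhole principle to put all actions on an arithmetic progression, and needs no estimate on the maps in the cone decomposition. We also deduce the underlying quantization theorem from the doubling theorem for compact Legendrians.

## 1. Introduction

Lagrangian cobordisms go back to Arnol'd [Arn80]. By the work of Biran–Cornea [BC14], a cobordism with several ends expresses one end as an iterated cone of the others in the Fukaya category. Cornea–Shelukhin [CS19] measured a cobordism by its shadow, and Biran–Cornea–Shelukhin [BCS21] showed that a small shadow forces intersections.

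In cotangent bundles, these questions can also be studied by the microlocal theory of sheaves [KS90], in the form given to it by Tamarkin [Tam18]. Asano–Ike–Li [AIL] obtained sheaf-theoretic counterparts of the results above. Here we give short proofs of the four theorems in [AIL, §1.1], without using any result of that paper.

### 1.1. Main results

Let $M$ be a closed manifold and $J=\mathbb R_s$. Write $(\xi,\sigma)$ for covectors on $M\times J$. A properly embedded Lagrangian in $T^*M$ has *conical ends* if it is invariant under dilations outside a compact set.

A *cobordism* from $(L_0,\dots,L_{m-1})$ to $(L'_0,\dots,L'_{n-1})$ is a properly embedded exact Lagrangian $V\subset T^*(M\times J)$ equal to $\bigcup_i L_i\times\{\sigma=i\}$ over $s\le-1$ and to $\bigcup_j L'_j\times\{\sigma=j\}$ over $s\ge1$. The $L_i$ and $L'_j$ have conical ends and may be empty. We require that, over each compact interval and outside a compact set, either

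- (a) $V$ is invariant under dilations of $(\xi,\sigma)$, as in [AIL]; or
- (b) $\sigma$ is bounded on $V$, and $V$ is invariant under dilations of $\xi$.

Alternative (b) allows non-compact ends at non-zero heights. We call $V$ *bounded* if $\sigma$ is bounded on it.

The *shadow* of a closed set $\Pi\subset T^*J$ is the area left after removing the unbounded components of $T^*J\setminus\Pi$ from the plane. The shadow $\mathcal S(V)$ of a bounded cobordism is that of its projection.

The Tamarkin category $\mathcal T$, its distance $d'$ and its quotient $\mathcal T_\infty$ are recalled in §2. We write $[E^0\to\dots\to E^k]$ for an object $G^0$ with exact triangles $G^{i+1}\to G^i\to E^i\xrightarrow{+1}$ and $G^{k+1}=0$.

**Theorem 1.1** (see Theorem 3.4). *A cobordism whose Maslov class and relative second Stiefel–Whitney class vanish has a simple sheaf quantization $F\in\mathcal T(T^*(M\times J))$.*

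**Theorem 1.2** (see Theorem 4.2). *Let $F$ be a simple sheaf quantization of a bounded cobordism $V$. Its restrictions to $s=\pm1$ decompose as*
$$F_{-1}=[F_{L_0}\to\dots\to F_{L_{m-1}}],\qquad F_{+1}=[F_{L'_{n-1}}\to\dots\to F_{L'_0}],$$
*where the terms are simple sheaf quantizations of the ends.*

**Theorem 1.3** (see Theorem 4.3). *In this situation there are numbers $0<c_1<\dots<c_{m-1}$ and $c'_0<\dots<c'_{n-1}$, and objects*
$$\tilde F_{-1}=[F_{L_0}\to T_{-c_1}F_{L_1}\to\dots\to T_{-c_{m-1}}F_{L_{m-1}}],$$
$$\tilde F_{+1}=[T_{c'_{n-1}}F_{L'_{n-1}}\to\dots\to T_{c'_0}F_{L'_0}],$$
*such that $d'(\tilde F_{-1},\tilde F_{+1})\le\mathcal S(V)$. The four objects $F_{\pm1},\tilde F_{\pm1}$ are isomorphic in $\mathcal T_\infty(T^*M)$.*

**Theorem 1.4** (see §4.3). *Let $N,L_0,\dots,L_{m-1}$ be exact Lagrangians with conical ends. Assume that $N$ has vanishing Maslov class and meets each $L_i$ cleanly, and that $N\cap L_i\cap L_j=\varnothing$ for $i\ne j$. Then there is $\delta>0$, depending only on these Lagrangians, with the following property. Let $V$ be a bounded cobordism with vanishing Maslov class from $(L_0,\dots,L_{m-1})$ to $L'$, where $L'$ meets $N$ cleanly. If $\mathcal S(V)<\delta$, then*
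$$\dim H^*(N\cap L';\mathbb F_2)\ \ge\ \sum_i\dim H^*(N\cap L_i;\mathbb F_2).$$
*For transverse intersections this reads $\#(N\cap L')\ge\sum_i\#(N\cap L_i)$.*

Two observations shorten the proofs.

*Squeezing.* Let $\beta<1$ be a function supported away from the shadow. The map $(s,\sigma)\mapsto(s,\sigma-\int_{-\infty}^\sigma\beta)$ is Hamiltonian near the shadow. As $\beta$ increases to $1$, it presses the shadow between two graphs that enclose the same area in the limit.

*Rounding.* Suppose $N\cap\bigcup L_i$ has $l$ components. Their actions can be raised independently, by up to some $\eta>0$, without changing the intersection. Moves of size at most $\eta-\eta/l$ suffice to put all actions on a progression of step $\eta$. After that no bar is shorter than $\eta$, whatever the maps in the cone decomposition are, and $\eta/l$ is left to pay for the shadow. This replaces the induction over higher homotopies that occupies most of [AIL, §4.3].

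**Remark 1.5.** Our statements differ from the printed ones in three respects.

1. Boundedness is a hypothesis of the deformation lemma in [AIL, §4.2], and Theorem 1.3 is false without it. For $M=\mathrm{pt}$, take a curve that comes from the left and turns into a vertical ray. Its shadow is $0$ and $F_{+1}=0$, but $F_{-1}$ is not torsion. In Theorem 1.2, boundedness serves only to pass from $|s|>1$ to $s=\pm1$.
2. The translations in Theorem 1.3 are printed in [AIL] with the opposite signs. Ours are forced by a U-shaped curve with two right ends. There $\mathcal S(V)=0$ and $F_{+1}=\mathbf k_{[0,a)}$ with $a>0$, so $c'_1-c'_0=a$.
3. The conditions that $N$ be exact and that the Maslov classes vanish are implicit in the intersection theorem of [AIL], whose proof starts by quantizing $V$ and $N$. We do not treat non-zero Maslov classes either.

### 1.2. Related work

The Floer-theoretic original of Theorem 1.4 is in [BCS21], where it is proved with weakly filtered $A_\infty$-categories. Short bars are usually excluded by energy bounds for holomorphic curves; see for example [ÇGG21]. Changing actions by a locally constant Hamiltonian is a familiar device, but we know of no earlier use of the rounding argument.

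The plan of moving the shadow under a graph comes from [CS19, AIL]. Our map is the triangular rearrangement of Knothe [Kn57]. The proof of Theorem 1.2 is essentially the cut-off argument of [AIL]. The computation with $\mu hom$ in §4.3 is Ike's [Ike19], followed by a limit that accommodates conical ends.

Lagrangian fillings were quantized by Jin–Treumann [JT17], and [AIL] relies on Li's non-compact doubling theorem [Li23]. We instead glue two copies of a Lagrangian along their boundary, as in [CE17, NS20], and take a colimit of continuation maps, as in [Kuo23]. A colimit of this kind is also suggested in a remark of [AIL].

## 2. Preliminaries

Throughout, $\mathbf k$ is a field and $X$ is a manifold with Liouville form $\lambda$ on $T^*X$.

### 2.1. Microsupports of sheaves

We work in the dg-derived category of sheaves and write $\operatorname{SS}$ for the microsupport. We use the triangle inequality, the microlocal Morse lemma and the standard functorial estimates [KS90, §5.4, Cor. 6.4.5]; see [RS18] for unbounded complexes. The microsupport of a sequential colimit lies in the closure of the union of the microsupports [AI24, §2].

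For a sheaf $F$ on $Y\times\mathbb R_s$, convolution in $s$ gives Tamarkin's triangle [Tam18, GS14]
$$F*\mathbf k_{[0,\infty)}\to F\to F*\mathbf k_{(0,\infty)}[1]\xrightarrow{+1}.\tag{2.1}$$
Its first term is microsupported in $\{\sigma\ge0\}$ and its third in $\{\sigma\le0\}$.

### 2.2. Tamarkin category and interleaving distance

Let $\star$ be convolution in $t$. The category $\mathcal T(T^*X)$ consists of the sheaves $F$ on $X\times\mathbb R_t$ with $F\star\mathbf k_{[0,\infty)}\simeq F$. Put
$$\operatorname{SS}_1(F)=\operatorname{SS}(F)\cap\{\tau=1\}\subset T^*X\times\mathbb R,$$
and let $\operatorname{RS}(F)$ be the closure of its projection to $T^*X$. An object with empty $\operatorname{SS}_1$ is zero. A morphism is an *isomorphism on* an open set $\Omega\subset T^*X\times\mathbb R$ if $\operatorname{SS}_1$ of its cone misses $\Omega$.

An exact Lagrangian $L$ with primitive $f_L$ has the Legendrian lift $\Lambda_L=\{(p,-f_L(p))\}$ for the form $dt+\lambda$. A *simple sheaf quantization* of $L$ is an object $F$ with $\operatorname{SS}_1(F)=\Lambda_L$ that is simple along $\Lambda_L$.

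Let $T_c$ be translation in $t$, and let $\tau_c\colon F\to T_cF$ be the natural map for $c\ge0$. The pseudo-distance $d'(F,G)$ is the infimum of $a+b$, with $a,b\ge0$, over morphisms $\alpha,\alpha'\colon F\to T_aG$ and $\beta,\beta'\colon G\to T_bF$ satisfying
$$\beta\alpha=\tau_{a+b},\quad \alpha'\beta'=\tau_{a+b},\quad \tau_a\alpha=\tau_a\alpha',\quad \tau_b\beta=\tau_b\beta'.$$
An object is *$c$-torsion* if $\tau_c$ vanishes on it. For example, $E\star\mathbf k_{[a,b)}$ is $(b-a)$-torsion. Torsion constants add in exact triangles, and $d'(F,G)\le c$ if some $F\to G$ has $c$-torsion cone [AI24, §3.1]. Objects at finite distance become isomorphic in the quotient $\mathcal T_\infty$ of $\mathcal T$ by the torsion objects.

A *family* is an object $\mathcal F\in\mathcal T(T^*(X\times I))$, where $I$ is an open interval with coordinates $(z;\zeta)$ on $T^*I$. Write $\mathcal F_z$ for its slices and $q$ for the projection forgetting $z$. The shear $t\mapsto t+a(z)$ replaces $\zeta$ by $\zeta-\dot a(z)\tau$.

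**Lemma 2.1.** *The following statements hold, as do their mirror images under $z\mapsto-z$.*

1. *If $\zeta\ge0$ on the part of $\operatorname{SS}_1(\mathcal F)$ over an open set $\Omega\subset T^*X\times\mathbb R$, then $\operatorname{SS}_1(q_!\mathcal F_{[a,b)})$ misses $\Omega$ for all $a<b$ in $I$.*
2. *If $\zeta\ge\varphi(z)$ on $\operatorname{RS}(\mathcal F)$, with $\varphi$ smooth, then $\zeta\ge\varphi(z)\tau$ on $\operatorname{SS}(\mathcal F)$.*
3. *If $\zeta=-\dot a(z)$ on $\operatorname{RS}(\mathcal F)$, then $\mathcal F$ is the family $T_{a(z)}E$ for some $E$.*

*Proof.* (1) Fix $\Omega'\Subset\Omega$, and shear $\mathcal F$ by $-\varepsilon(z-a)$ to obtain $\mathcal F^\varepsilon$. For small $\varepsilon>0$ and $z$ near $[a,b]$, we have $\zeta\ge\varepsilon$ on $\operatorname{SS}_1(\mathcal F^\varepsilon)$ over $\Omega'$. The same holds for $\mathcal F^\varepsilon_{[a,b)}$, because $\operatorname{SS}(\mathbf k_{[a,b)})\subset\{\zeta\ge0\}$. A proper direct image sees only $\zeta=0$, so $\operatorname{SS}_1(q_!\mathcal F^\varepsilon_{[a,b)})$ misses $\Omega'$. Finally,
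$$\mathcal F^\varepsilon_{[a,b)}=\mathcal F\star\mathbf k_{\{a\le z<b,\ t\ge-\varepsilon(z-a)\}}$$
has colimit $\mathcal F_{[a,b)}$ as $\varepsilon\to0$.

(2) After a shear and a reparametrization, $\varphi=0$ and $I=\mathbb R$. By (1), every $q_!\mathcal F_{[a,b)}$ is zero. These objects compute the stalks of the third term of (2.1) for $\mathcal F_{[a,\infty)}$. Hence $\mathcal F_{[a,\infty)}$ is microsupported in $\{\zeta\ge0\}$ for every $a$.

(3) Shear, and apply (2), its mirror image and [KS90, Prop. 5.4.5]. ∎

Suppose $\zeta\le0$ on $\operatorname{RS}(\mathcal F)$. Then $q_!\mathcal F_{(a,b]}=0$, so there are natural *continuation maps* $\mathcal F_a\simeq q_!\mathcal F_{[a,b]}\to\mathcal F_b$, with fiber $q_!\mathcal F_{[a,b)}$. If $I$ is unbounded above, put $\mathcal F_\infty=\operatorname{colim}_k\mathcal F_k$, taken over large integers $k$. We need two facts.

- **(C1)** If $\zeta=0$ on $\operatorname{SS}_1(\mathcal F)$ over $\Omega$ for all large $z$, then $\mathcal F_k\to\mathcal F_\infty$ is an isomorphism on $\Omega$ for large $k$. This follows from Lemma 2.1(1).
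- **(C2)** If $\mathcal F_z=T_{a(z)}E=E\star\mathbf k_{[a(z),\infty)}$ with $a$ non-decreasing and bounded, then $\mathcal F_\infty=T_{a(\infty)}E$. The fiber of $\mathcal F_k\to\mathcal F_\infty$ is $E\star\mathbf k_{[a(k),a(\infty))}$.

Lemma 2.1(2) also lets us state the basic distance estimate in terms of $\operatorname{RS}$.

**Proposition 2.2** ([AI20, Prop. 4.15], [AI24, Prop. 3.9]). *Let $w\ge0$ be smooth. If $0\le\zeta\le w(z)$ on $\operatorname{RS}(\mathcal F)$, or if $-w(z)\le\zeta\le0$ there, then $d'(\mathcal F_a,\mathcal F_b)\le\int_a^bw$.*

### 2.3. Quantization of Hamiltonian isotopies

A time-dependent function $H_z$ on $T^*X\times\mathbb R$ generates a contact isotopy $\Phi_z$. If $H$ is independent of $t$, its equations are $\dot x=\partial_\xi H$, $\dot\xi=-\partial_xH$ and $\dot t=H-\xi\,\partial_\xi H$.

**Theorem 2.3** ([GKS12, Thm. 3.7]; see also [GS14]). *Assume one of the following.*

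1. *$H$ has compact support over each compact time interval.*
2. *$X$ is closed, and $H$ is a function on $T^*X$ that is homogeneous of degree $0$ outside a compact set.*
3. *$X=X'\times J$, and $H_z=H_z(s,\sigma)$ vanishes for large $|\sigma|$ and has a complete flow.*

*Then every $F\in\mathcal T(T^*X)$ is the initial slice of a family $\mathcal F$ with $\operatorname{SS}_1(\mathcal F_z)=\Phi_z(\operatorname{SS}_1F)$. The set $\operatorname{SS}_1(\mathcal F)$ lies over these sets, with $\zeta=-H_z$. Simplicity is preserved. In case (1), so are compactness of the support and the condition that $\tau>0$ on all non-zero covectors of the microsupport.*

Indeed, $\tau H(x,\xi/|\tau|,t)$ extends to a smooth homogeneous Hamiltonian off the zero section. In case (3) one applies [GKS12] on $J\times\mathbb R$, with $X'$ as a parameter.

## 3. Sheaf quantization of Lagrangian cobordisms

### 3.1. Doubling and collars

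Our only existence result for sheaves concerns compact Legendrians.

**Theorem 3.1** (Guillermou [Gu23, Parts X and XI]). *Let $\Lambda\subset T^*X\times\mathbb R$ be a compact Legendrian without boundary whose Maslov class and relative second Stiefel–Whitney class vanish. The second condition is unnecessary if $\mathbf k=\mathbb F_2$. For small $u>0$ there is a compactly supported object of $\mathcal T(T^*X)$, simple along $\Lambda$, whose microsupport off the zero section is the cone over $\Lambda\cup T_u\Lambda$.*

We use the following elementary fact twice. Write $\phi_\theta$ for the Hamiltonian flow of a function $g$.

**Lemma 3.2.** *Let $P,Q$ be properly embedded Lagrangians meeting cleanly, possibly equal, and let $Z\subset P$ be compact. Suppose $dg$ is non-zero on $TP\cap TQ$ at each point of $Z\cap Q$. Then $\phi_\theta(Z)\cap Q=\varnothing$ for all small $\theta\ne0$.*

*Proof.* The hypothesis says that $X_g\notin TP+TQ$. Near a point of $Z\cap Q$, choose coordinates in which $P$ and $Q$ are linear. Some linear function vanishes on both and is strictly monotone along the flow. Conclude by compactness. ∎

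**Lemma 3.3.** *Let $V\subset T^*X$ be a cobordism, or a Lagrangian with conical ends in $T^*M$. There are a proper function $g\ge0$ on $T^*X$ and $\epsilon>0$ such that $(p,\theta)\mapsto\phi_\theta(p)$ is an injective immersion on $(V\cap\{g\ge1\})\times[-\epsilon,\epsilon]$. For $V\subset T^*M$, one can take $g$ proportional to $|\xi|$ at infinity.*

*Proof.* We may rescale $g$. So it suffices to show that, where $g$ is large, $X_g$ is not tangent to $V$ and displaces $V$ for a uniform time.

For $V\subset T^*M$, take $g=|\xi|$ at infinity. The flow commutes with dilations, whose generator is tangent to $V$ and increases $g$. Apply Lemma 3.2 to one level set of $g$ in $V$, with $P=Q=V$.

For a cobordism, take $g=g_1(x,\xi,\sigma)+g_2(s)$ with $g_1,g_2\ge0$. Outside a compact set, $g_1$ is positive, homogeneous of degree one, and equal to $|\xi|$ where $|\sigma|\le|\xi|$. The function $g_2$ vanishes on $[-2,2]$ and equals $|s|$ for $|s|\ge3$.

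Over $|s|\ge4$, the flow moves $\sigma$ off the integers at unit speed. Over $|s|\le4$, the preceding argument applies. Use dilations of $(\xi,\sigma)$ over $|s|\le3/2$ in case (a), and dilations of $\xi$ otherwise. ∎

### 3.2. Construction of the quantization

**Theorem 3.4.** *Let $V\subset T^*X$ be as in Lemma 3.3, exact, and with the vanishing conditions of Theorem 3.1. Then $V$ has a simple sheaf quantization.*

*Proof.* Let $\Phi_\theta$ be the contact lift of $\phi_\theta$. Define
$$\vartheta(r)=\epsilon\, e^{\,r-1/(1-r^2)}\ \text{ for }|r|<1,\qquad \vartheta(r)=0\ \text{ otherwise},$$
$$b(r)=\int_{-1}^r(2-\rho^2)\,\vartheta'(\rho)\,d\rho .$$
The function $\vartheta$ first increases and then decreases, $\vartheta'(0)>0$, and $\vartheta(r)>\vartheta(-r)$ for $0<r<1$. Thus $b=0$ for $r\le-1$, and $b=u:=\int2\rho\,\vartheta(\rho)\,d\rho>0$ for $r\ge1$. It follows that $b\ge0$.

For $z>1$, put
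$$V_z=\{(p,r)\in V\times\mathbb R\mid g(p)=z(2-r^2)\},\qquad \iota_z(p,r)=T_{zb(r)}\Phi_{-\vartheta(r)}(p,-f_V(p)).$$
Since $dg|_V\neq0$ on $\{g\ge1\}$, the $V_z$ form a smooth family of compact regular level sets. On the total space, $dt+\lambda$ pulls back to $d(zb)-g\,d\vartheta=b\,dz$.

By Lemma 3.3 and $\vartheta'(0)\ne0$, the projection of $\iota_z$ to $T^*X$ is an immersion. The flow preserves $g$, so double points have $r'=\pm r$. By Lemma 3.3 again, they are exactly the pairs $(p,\pm r)$ with $|r|\ge1$. Hence $\Lambda_z=\iota_z(V_z)$ is an isotopy of compact embedded Legendrians, with Hamiltonian $b\ge0$. All Reeb chords of $\Lambda_z$ have length $zu$.

The two classes vanish on $\Lambda_z$. Indeed, $TV_z$ is stably the pull-back of $TV$, and the map $V_z\to X$ factors through $V$ up to homotopy. This handles the Stiefel–Whitney class. Across the band $|r|\le1$, the tangent Lagrangian differs from that of $V$ by a half-turn of one line toward $X_g$, in the same sense everywhere. A loop crosses the band equally often in both directions, so it has the Maslov index of its image in $V$.

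Apply Theorem 3.1 to $\Lambda_2\cup T_{2v}\Lambda_2$ for a small $v\in(0,u)$. The sets $\Lambda_z\cup T_{zv}\Lambda_z$ form a non-negative isotopy of compact embedded Legendrians. Isotopy extension and Theorem 2.3(1) give a family $(K_z)$ of compactly supported sheaves along this isotopy, with $\zeta\le0$. Put
$$F_V=\operatorname{colim}_kK_k.$$

The set $\operatorname{SS}_1(K_z)$ has three kinds of points:

- those of $\Lambda_V\cap\{g\le z\}$, where $\zeta=0$;
- their translates in $t$ by at least $zv$;
- points over $\phi_\theta(V\cap\{g>z\})$ with $0<|\theta|\le\epsilon$.

A relatively compact open set $\Omega$ meets only the first kind when $z$ is large. By (C1), $K_k\to F_V$ is an isomorphism on $\Omega$ for large $k$. Therefore $\operatorname{SS}_1(F_V)=\Lambda_V$, and $F_V$ is simple. ∎

## 4. Shadows and interleaving distance

Let $F\in\mathcal T(T^*(X\times J))$, with $X$ any manifold. Let $\Pi(F)$ be the closure of the projection of $\operatorname{RS}(F)$ to $T^*J$, and let $\mathcal S(F)$ be its shadow.

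**Assumption 4.1.** On $\Pi(F)$, the coordinate $\sigma$ is bounded. It lies in $\{0,\dots,m-1\}$ for $s\le-1$, and in $\{0,\dots,n-1\}$ for $s\ge1$.

A quantization of a bounded cobordism $V$ satisfies this assumption, with $\mathcal S(F)=\mathcal S(V)$.

### 4.1. Cone decomposition

**Theorem 4.2.** *Suppose Assumption 4.1 holds; the conditions on the ends are needed only for $|s|>1$. Then there are $F^i_-\in\mathcal T(T^*X)$ with*
$$F|_{s\le-1}=[\pi_0^{-1}F^0_-\to\dots\to\pi_{m-1}^{-1}F^{m-1}_-],\qquad \pi_i(x,s,t)=(x,\,t+i(s+1)).$$
*Over $s<-1$, the $i$-th term is microlocally isomorphic to $F$ near $\{\sigma=i\}$. Symmetrically, $F|_{s\ge1}$ has a decomposition that restricts to $F_{+1}=[F_+^{n-1}\to\dots\to F_+^0]$. The construction commutes with restriction to submanifolds of $X$.*

*Proof.* Call the values of $\sigma$ on $\operatorname{SS}_1$ *slopes*. Let $\gamma_i=\{(r,-(i+\frac12)r)\mid r\ge0\}$, a ray in the $(s,t)$-plane. Starting from $G^0=F$, form the triangles
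$$G^{i+1}:=G^i*\mathbf k_{\gamma_i}\to G^i\to E^i\xrightarrow{+1}.$$
After a shear, (2.1) shows that the slopes of $G^{i+1}$ are at least $i+\frac12$, and those of $E^i$ are at most $i+\frac12$.

The sheaf $G^{i+1}$ is the colimit of the convolutions of $G^i$ with the bounded initial segments of $\gamma_i$. By the estimate for proper direct images, a slope of such a convolution at $s$ is a slope of $G^i$ at some $s'\le s$. Hence all the $G^i$ and $E^i$ have bounded slopes. By induction, over $s<-1$ the slopes of $G^i$ lie in $\{i,\dots,m-1\}$, and $E^i$ has only the slope $i$.

So over $s<-1$ we have $G^m=0$, and $E^i$ is a pull-back by $\pi_i$, by Lemma 2.1(3). There the maps $F\leftarrow G^i\to E^i$ are isomorphisms near $\{\sigma=i\}$.

By Lemma 2.1(2), $ds$ is not in the microsupport of any of these sheaves. Their restrictions to $s\le-1$ are therefore the direct images of their restrictions to $s<-1$. This gives the decomposition with $F^i_-=E^i|_{s=-1}$. For the right end, use the opposite rays in the reverse order. ∎

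If $F$ is a simple sheaf quantization of $V$, the microlocal isomorphisms show that $F^i_-$ and $F^j_+$ are simple sheaf quantizations of $L_i$ and $L'_j$. This proves Theorem 1.2.

### 4.2. The shadow bound

**Theorem 4.3.** *Under Assumption 4.1 there are $0=c_0<\dots<c_{m-1}$ and $c'_0<\dots<c'_{n-1}$, and objects*
$$\tilde F_{-1}=[T_{-c_0}F^0_-\to\dots\to T_{-c_{m-1}}F_-^{m-1}],\qquad \tilde F_{+1}=[T_{c'_{n-1}}F_+^{n-1}\to\dots\to T_{c'_0}F^0_+],$$
*such that $d'(\tilde F_{-1},\tilde F_{+1})\le\mathcal S(F)$ and $d'(\tilde F_{\pm1},F_{\pm1})<\infty$.*

*Proof.* Let $A$ be the union of $\Pi(F)$ and the bounded components of its complement. Choose $R>m,n$ with $|\sigma|<R$ on $A$. Put $Q=(-1,1)\times(-R,R)$ and $O=Q\setminus A$. The area of $O$ is $4R-\mathcal S(F)$.

**Step 1: potentials.** Every point of $O$ can be joined to infinity outside $A$, and the horizontal sides of $Q$ miss $A$. So every component of $O$ has an *exit*: an open interval of a vertical side of $Q$, adjacent to that component, that contains no integer height and no point of $A$.

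Take a locally finite partition of unity $(\rho_k)_{k\ge1}$ on $O$, with each $\rho_k$ non-zero and compactly supported in one component $U_k$. Assign an exit of $U_k$ to $\rho_k$. Each component carries infinitely many $\rho_k$, so we can use every gap between consecutive ends at least once. Put
$$\mu_k=\iint\rho_k,\qquad \alpha_k=\Big(\int_{-\infty}^\sigma\rho_k(s,\sigma')\,d\sigma'\Big)ds .$$

Choose a bump function $e_k(\sigma)\ge0$ of integral $\mu_k$, supported in the exit. Consider the form $e_k\,d\sigma$ for a left exit, or $-e_k\,d\sigma$ for a right exit, on the half-strip beyond the exit. Cut it off just inside $U_k$. Its differential has the same integral as $d\alpha_k$. After adding a form compactly supported in the connected set $U_k$, we obtain a form $\alpha'_k$ that vanishes near $A$ and satisfies $d\alpha'_k=d\alpha_k$.

Write $\alpha_k-\alpha'_k=dH_k$. Then
$$dH_k=\alpha_k\quad\text{near }A.\tag{4.1}$$
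On each of the half-planes $s\le-1$ and $s\ge1$, the function $H_k$ depends only on $\sigma$. As $\sigma$ increases, it falls by $\mu_k$ across a left exit, rises by $\mu_k$ across a right exit, and is otherwise constant. It is also constant on $\sigma\le-R$. We can therefore normalize it so that $0\le H_k\le\mu_k$ for $|s|\ge1$. Finally, multiply it by a fixed cut-off in $\sigma$ that equals $1$ on $[-R,R]$.

**Step 2: squeezing.** Choose smooth non-decreasing functions $\kappa_k\colon\mathbb R\to[0,1)$ that vanish for $z\le k$ and tend to $1$. Put
$$\beta_z=\sum_k\kappa_k(z)\rho_k,\qquad H^z=\sum_k\kappa_k(z)H_k,\qquad \psi_z(s,\sigma)=\Big(s,\ \sigma-\int_{-\infty}^\sigma\beta_z(s,\sigma')\,d\sigma'\Big).$$
Since $\beta_z<1$, the map $\psi_z$ is a diffeomorphism. It is the identity for $|s|\ge1$.

Let $h_z=(\partial_zH^z)\circ\psi_z^{-1}$. By (4.1), $h_z$ is locally a function of $s$ near $\psi_z(A)$, and its Hamiltonian vector field there is the velocity of $\psi_z$. So the flow of $h$ restricts to $\psi_z$ on $A$. The flow is complete, because $\partial_sh_z=0$ for $|s|\ge1$ and $h_z=0$ for large $|\sigma|$.

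Theorem 2.3(3) gives a family $\mathcal F$ with $\mathcal F_0=F$ and
$$\Pi(\mathcal F_z)\subset\psi_z(A)\subset\{0\le\sigma+R\le w_z(s)\},\qquad w_z(s)=\int_{-R}^R(1-\beta_z)\,d\sigma .$$
Put $\mathcal G=\mathcal F|_{s=-1}$ and $\mathcal G'=\mathcal F|_{s=1}$. Shear by $-Rs$ and apply Proposition 2.2 in the variable $s$. This gives
$$d'(\mathcal G_z,T_{-2R}\mathcal G'_z)\le\int_{-1}^1w_z\,ds=4R-\iint\beta_z\ \xrightarrow[z\to\infty]{}\ \mathcal S(F).\tag{4.2}$$

**Step 3: the limit.** Put $a_i(z)=H^z(-1,i)$ and $a'_j(z)=H^z(1,j)$. These functions are non-decreasing, vanish at $0$, and are bounded by $\sum\mu_k\le4R$. By the choice of exits, $a_i(\infty)$ decreases strictly in $i$, and $a'_j(\infty)$ increases strictly in $j$.

Over $s<-1$, the points of $\operatorname{RS}(\mathcal F)$ with $\sigma=i$ have $\zeta=-\dot a_i(z)$. Apply Theorem 4.2 to $\mathcal F$, with base $X\times\mathbb R_z$, and then Lemma 2.1(3). As a family,
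$$\mathcal G=[T_{a_0(z)}F^0_-\to\dots\to T_{a_{m-1}(z)}F^{m-1}_-].$$
In particular $\zeta\le0$. By (C2), $\mathcal G_\infty$ has such a decomposition with the shifts $a_i(\infty)$, and
$$d'(\mathcal G_k,\mathcal G_\infty)\le\sum_i\big(a_i(\infty)-a_i(k)\big)\longrightarrow0 .$$
The same holds for $\mathcal G'$. Thus (4.2) gives $d'(\mathcal G_\infty,T_{-2R}\mathcal G'_\infty)\le\mathcal S(F)$.

Translate both objects by $-a_0(\infty)$ to obtain $\tilde F_{\mp1}$. The shifts are $c_i=a_0(\infty)-a_i(\infty)$ and $c'_j=a'_j(\infty)-a_0(\infty)-2R$. Taking $k=0$ in the last display, and in its analogue for $\mathcal G'$, shows that $d'(\tilde F_{\pm1},F_{\pm1})<\infty$. ∎

Together with Theorem 1.2, this proves Theorem 1.3.

### 4.3. Application to intersections

From now on $\mathbf k=\mathbb F_2$, and $N$ is as in Theorem 1.4. Closures are taken in the radial compactification $\overline{T^*M}$.

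Call $G\in\mathcal T(T^*M)$ *clean along $N$* if two conditions hold.

- The set $\overline{\operatorname{RS}(G)}\cap\overline N$ is a finite disjoint union of closures of connected sets $C\subset N$.
- Over a neighborhood of each $\overline C$, the object $G$ is a simple sheaf quantization of an exact Lagrangian $L$ with conical ends that meets $N$ cleanly in $C$.

The *action* of $C$ is the constant $a(C)=(f_N-f_L)|_C$. With $F_N$ from Theorem 3.4, put
$$W_G[c,c')=\operatorname{Hom}(F_N\star\mathbf k_{[c,c')},G).$$

**Proposition 4.4.** *Let $G$ be clean along $N$, and construct $F_N$ with $\epsilon$ small enough. If $[c,c')$ contains no action, then $W_G[c,c')=0$. If it contains exactly one action value $a$, the total dimension of $W_G[c,c')$ is $\sum_{a(C)=a}\dim H^*(C)$.*

*Proof.* Write $F_N=\operatorname{colim}K_k$ as in §3.2, and put $Y=M\times\mathbb R$. Define $e\colon Y\times\mathbb R\to Y\times Y$ by $e(y,c)=(T_cy,y)$. For $K=K_k$, let $\mathcal P$ be the direct image on $\mathbb R$ of $e^!\mathcal Hom(q_2^{-1}K,q_1^!G)$. By adjunction,
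$$\Gamma_{[c,c')}(\mathbb R;\mathcal P)=\operatorname{Hom}(K\star\mathbf k_{[c,c')},G).$$

The map $e$ is non-characteristic, since $\tau>0$ on the non-zero covectors of $\operatorname{SS}(K)$. The direct image is proper, since $K$ has compact support. Hence $(a;1)\in\operatorname{SS}(\mathcal P)$ only if $T_a\operatorname{SS}_1(K)$ meets $\operatorname{SS}_1(G)$. Moreover, $e$ maps $Y\times\{0\}$ isomorphically onto the diagonal. Microlocalization commutes with these two operations [KS90, Prop. 4.3.4 and Cor. 6.7.3]. Applying this to $T_aK$ gives, naturally in $K$,
$$(\Gamma_{[a,\infty)}\mathcal P)_a\simeq\Gamma(\{\tau>0\};\mu hom(T_aK,G)).\tag{4.3}$$

Recall the three kinds of points of $\operatorname{SS}_1(K_k)$ from §3.2.

- The first kind contributes only actions to $\operatorname{SS}(\mathcal P)$.
- The second contributes values that tend to $-\infty$ as $k\to\infty$.
- The third contributes nothing for small $\epsilon$ and large $k$. Near the sets $\overline C$ this follows from Lemma 3.2 and dilation invariance. Elsewhere it follows from compactness of $\overline{T^*M}$.

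By the Morse lemma, for large $k$ the complex $\operatorname{Hom}(K_k\star\mathbf k_{[c,c')},G)$ is zero in the first case of the proposition, and is (4.3) in the second.

Take the limit over $k$. The maps $K_k\to F_N$ are isomorphisms on open sets that exhaust $\{\tau>0\}$. So in the second case
$$W_G[c,c')\simeq\Gamma(\{\tau>0\};\mu hom(T_aF_N,G)).$$
For simple sheaves along cleanly intersecting conic Lagrangians, $\mu hom$ is a shifted rank one local system on each component of the intersection [Gu12, Lem. 6.14]. Over $\mathbb F_2$ it is constant. The components here are the cones over the $C$ with $a(C)=a$. ∎

*Proof of Theorem 1.4.* Let $C_1,\dots,C_l$ be the components of the sets $N\cap L_i$. We may assume $l\ge1$. The ends are conical and there are no triple points, so the $\overline{C_\nu}$ are disjoint and their union is $\overline N\cap\bigcup\overline{L_i}$.

**The constant.** Choose smooth functions $\chi_\nu\colon T^*M\to[0,1]$ with disjoint supports, homogeneous of degree $0$ at infinity, such that $\chi_\nu=1$ near $\overline{C_\nu}$. Their Hamiltonian vector fields extend to $\overline{T^*M}$ and vanish on an open neighborhood $U$ of $\bigcup\overline{C_\nu}$.

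The compact set $\bigcup\overline{L_i}\setminus U$ misses $\overline N$. So there is $\eta>0$ such that its image under the time-one map of $\sum h_\nu\chi_\nu$ still misses $\overline N$, for all $h\in[0,\eta]^l$. Put
$$\delta=\eta/l.$$

**Rounding.** Let $\mathcal S(V)<\delta$. Quantize $V$, and take $\tilde F_{\pm1}$ from Theorem 1.3. The object $G'=\tilde F_{+1}$ quantizes $L'$, so it is clean along $N$. Near each $\overline{C_\nu}$ only one term of $\tilde F_{-1}$ has microsupport. Hence $\tilde F_{-1}$ is also clean along $N$, with some actions $a_1,\dots,a_l$.

The $l$ points $a_\nu$ leave a gap of length at least $\eta/l$ in the circle $\mathbb R/\eta\mathbb Z$. Consequently there are $h_\nu\in[0,\eta-\delta]$ such that all the numbers $a_\nu+h_\nu$ lie in one progression $Z=a+\eta\mathbb Z$.

Let $G$ be the image of $\tilde F_{-1}$ under the time-one map of $\sum h_\nu\chi_\nu$, using Theorem 2.3(2). By the choice of $\eta$, it is clean along $N$ with the same components $C_\nu$. Its actions are $a_\nu+h_\nu\in Z$. Proposition 2.2 and Theorem 1.3 give
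$$d'(G,G')\le(\eta-\delta)+\mathcal S(V)<\eta .$$
So for some $0\le\kappa<\eta$, the map $\tau_\kappa\colon G\to T_\kappa G$ factors through a translate $T_\alpha G'$.

**Counting.** Choose $F_N$ so that Proposition 4.4 applies to both $G$ and $G'$. For $c\in Z$, the map $\tau_\kappa$ induces a composite
$$W_G[c,c+\eta)\to W_{G'}[c-\alpha,c+\eta-\alpha)\to W_G[c-\kappa,c+\eta-\kappa).$$
By naturality, this composite comes from the map $\mathbf k_{[c-\kappa,c+\eta-\kappa)}\to\mathbf k_{[c,c+\eta)}$. That map has kernel $\mathbf k_{[c-\kappa,c)}$ and cokernel $\mathbf k_{[c+\eta-\kappa,c+\eta)}$. Neither interval meets $Z$, so the composite is an isomorphism by Proposition 4.4. Therefore
$$\sum_\nu\dim H^*(C_\nu)=\sum_{c\in Z}\dim W_G[c,c+\eta)\le\sum_{c\in Z}\dim W_{G'}[c-\alpha,c+\eta-\alpha).$$

The intervals on the right are disjoint. Subdivide them so that each piece contains at most one action value of $G'$. Dimension is subadditive in exact triangles, so Proposition 4.4 bounds the right-hand side by $\dim H^*(N\cap L')$. ∎
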